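\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{Irreducible Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

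\begin{document}

\begin{abstract}
We consider the Hilbert schemes $\Hilb^p(\PP^n)$ over an algebraically closed
field of characteristic zero, and we address the question of Skjelnes and Smith
of deciding from $p$ which of them are irreducible. We give a complete answer
for $n\geq5$. For $n=4$ the answer is complete except for the single polynomial
$t+8$, up to the addition of a hypersurface.

We record the Janet decomposition of the ideal of a residual flag. The
products by non-multiplicative variables give explicit equations, valid in
families, for the embedded points that such a scheme can carry. We determine
when all the solutions can be deformed to isolated points.

The last section relates the results and the methods to earlier work.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\kk$ be an algebraically closed field of characteristic zero. The Hilbert
polynomial of a nonempty proper subscheme of $\PP^n_\kk$ has a unique expression
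\[
p_\lambda(t)=\sum_i\binom{t+\lambda_i-i}{\lambda_i-1},\qquad
n\geq\lambda_1\geq\lambda_2\geq\dots\geq1 .
\]
We write $H(\lambda):=\Hilb^{p_\lambda}(\PP^n)$. After classifying the smooth
Hilbert schemes, Skjelnes and Smith \cite{SS} raised the following question.

\medskip
\noindent{\bf Problem:} \emph{Find the conditions on the partition $\lambda$
under which $H(\lambda)$ is irreducible.}
\medskip

The answer is known for Hilbert schemes of points when $n\geq4$ \cite{CEVV},
for those with at most two Borel-fixed points \cite{St,Ra}, and for some
families in codimension two \cite{CN}. In the present paper we solve the Problem
for all $\lambda$ when $n\geq5$, and for all but essentially one $\lambda$ when
$n=4$.

Parts equal to $n$ can be deleted, so let $\lambda=(\mu,1^r)$ with
$n>\mu_1\geq\dots\geq\mu_s\geq2$ and $s\geq1$. The points of $H(\mu)$ are
explicit schemes, called \emph{residual flags}. The scheme $H(\lambda)$ is
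irreducible exactly when each of its points is a limit of disjoint unions of a
residual flag and $r$ points. This splits into two requirements:
\begin{itemize}
\item[I)] every scheme in $H(\lambda)$ is a residual flag with some embedded or
isolated points;
\item[II)] every such structure of length $r$ can be detached from the flag,
which is allowed to move.
\end{itemize}
Let $n\geq4$ and $\mu\neq(2)$. We prove that I) holds if and only if
$\mu_s\geq3$, or $r=0$, or $s\geq r+3$ and $\mu_{s-1}=\mu_{s-r-2}$. We prove
that II) holds if and only if $r\leq2$, or $r=3$ and $\mu_1-\mu_s\leq1$. The
partition $\mu=(2)$, which corresponds to a line, behaves differently: the
Hilbert scheme stays irreducible up to $r=6$.

To study II) we need the syzygies of a residual flag. We describe them in
Lemma \ref{Decomp} by the decomposition that Ceria, Mora and Roggero \cite{CMR} develop from
Janet's work \cite{Ja}. Each generator of an ideal receives a set of
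\emph{multiplicative variables}, and the ideal becomes the direct sum of the
multiplicative multiples of the generators. Only the products by the other
variables then need to be checked. This works over a coefficient ring and needs
no term-ordering. For a residual flag, the syzygies turn an embedded structure into a
solution of a simple system of equations in a finite algebra. Both the
obstructions and the deformations are obtained from this system.

Two cases are left open. One is $\PP^3$, where the Problem includes the
irreducibility of the Hilbert schemes of points of three-space. The other is
$\lambda=(2,1^7)$ in $\PP^4$, possibly preceded by parts equal to $4$.

After fixing the notation (section \ref{Notat}), we give the Janet decomposition
of residual flags (section \ref{Janet}) and we settle I) (section \ref{Under}).
In section \ref{Obstr} we construct embedded points that cannot be detached, and
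in section \ref{Detach} we show that they can be detached in the remaining
cases. Section \ref{Line} deals with the line. The classification is Theorem
\ref{Main} in section \ref{Class}, and section \ref{Hist} is a historical note.

\section{Notation.}\label{Notat}

We set $P:=\kk[x_0,\dots,x_n]$, with $x_0<\dots<x_n$, and $R:=\kk[[\ep]]$, with
fraction field $K$. For a closed subscheme $X\subset\PP^n$ we denote by $I_X$
its saturated ideal, by $\cI_X$ its ideal sheaf and by $h_X$ its Hilbert
function. We let $X^\circ\subseteq X$ be the subscheme defined by the largest
subsheaf of $\cO_X$ of finite length. Thus $X^\circ$ has no zero-dimensional
associated points.

For a partition $\lambda$ with $l$ parts we set
\[
h_\lambda(t):=\sum_{i=1}^{\min(l,t+1)}\binom{t+\lambda_i-i}{\lambda_i-1}.
\]
The letter $\mu$ always denotes a partition with $s\geq1$ parts, all at least
$2$, and $\mu-1$ is obtained by subtracting $1$ from each part. We have
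$p_{(\mu,1^r)}=p_\mu+r$ and $h_\mu(t)-h_\mu(t-1)=h_{\mu-1}(t)$.

We use the theorems of Macaulay and Gotzmann in the following form.

\begin{theorem}[{\cite[Theorems 4.2.10 and 4.3.3]{BH}}]\label{MG}
Let $h$ be the Hilbert function of $P/I$, and let $\lambda$ have at most $t$
parts, $t\geq1$. If $h(t)\leq h_\lambda(t)$, then $h(t+1)\leq h_\lambda(t+1)$,
and the second inequality is strict if the first is. If both are equalities and
$I$ is generated in degrees $\leq t$, then $P/I$ has Hilbert polynomial
$p_\lambda$.
\end{theorem}

\begin{remark}\label{Least}
If $P/I$ has Hilbert polynomial $p_\lambda$, then $h\geq h_\lambda$. Indeed,
$h(t)<h_\lambda(t)$ implies $h(t+1)<h_\lambda(t+1)$. This follows from Theorem
\ref{MG}, applied to the first $t$ parts of $\lambda$ when there are more than
$t$.
\end{remark}

\begin{theorem}[\cite{CEVV}]\label{Eight}
Every commutative $\kk$-algebra of dimension at most $7$ is smoothable. A
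general local algebra with Hilbert function $(1,4,3)$ is not.
\end{theorem}

Finally, $H(n^a,\lambda')$ is the product of $H(\lambda')$ and a projective
space \cite[Theorem 1.4]{Fo}.

\section{Janet decomposition of residual flags.}\label{Janet}

Write $\mu=(n_1^{a_1},\dots,n_e^{a_e})$, with $n_0:=n\geq n_1>\dots>n_e\geq2$.
Let $A$ be either $\kk$ or $R$.

\begin{definition}\label{Flag}
Choose coordinates $x_0,\dots,x_n$ over $A$, and for $0\leq j<e$ let $L_j$ be
the row of the variables $x_i$ with $n_{j+1}<i\leq n_j$. For $1\leq j\leq e$
let $f_j\in A[x_0,\dots,x_n]$ be a form of degree $a_j$ that is nonzero modulo
$(\ep,L_0,\dots,L_{j-1})$. Set $F_0:=1$ and $F_j:=f_1\cdots f_j$. The ideal
\[
I=(L_0,\ F_1L_1,\ \dots,\ F_{e-1}L_{e-1},\ F_e)
\]
defines a \emph{residual flag} $Y$ of type $\mu$ over $A$, or \emph{flag} for
short. We put $\Lambda_j:=V(L_0,\dots,L_{j-1})$, $\Lambda_0:=\PP^n$ and
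$Y_j:=\Lambda_j\cap V(f_j)$.
\end{definition}

Over $\kk$, the support of $Y$ is the union of the $Y_j$, and
$\dim Y_j=n_j-1\geq1$.

\begin{theorem}[{\cite[Section 1 and Theorem 3.2]{SS}}]\label{SSthm}
The flags of type $\mu$ are parametrized by an irreducible projective variety,
whose $R$-points give flags over $R$. Every point of $H(\mu)$ is a flag of type
$\mu$.
\end{theorem}

We name the generators of $I$ as follows: $g_i:=F_jx_i$ if $x_i$ belongs to
$L_j$, and $g_{n_e}:=F_e$. For $f_j=x_{n_j}^{a_j}$ they form the monomial basis
of a stable ideal, and $x_i$ is the minimal variable of $g_i$. As in \cite{CMR},
we call $x_0,\dots,x_i$ the \emph{multiplicative variables} of $g_i$, whatever
the $f_j$ are. If $l>i$ and $x_l$ belongs to $L_h$, the non-multiplicative
product $x_lg_i$ is rewritten by
\begin{equation}\label{Prol}
x_l\cdot g_i=(g_i/F_h)\cdot g_l .
\end{equation}

\begin{example}
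For $\mu=(3,2)$ and $n=4$, the flag is a plane with a line, and $g_4=x_4$,
$g_3=f_1x_3$, $g_2=f_1f_2$. The identities \eqref{Prol} are
$x_4g_3=f_1x_3\,g_4$, $x_4g_2=f_1f_2\,g_4$ and $x_3g_2=f_2\,g_3$.
\end{example}

\begin{lemma}\label{Decomp}
We have $I=\bigoplus_{i=n_e}^n A[x_0,\dots,x_i]\,g_i$, and the relations
\eqref{Prol} generate the syzygies of the $g_i$. A flag over $R$ is flat. Over
$\kk$, the ring $P/I$ has Hilbert function $h_\mu$ and depth at least $\mu_s$.
\end{lemma}

\begin{proof}
The ideal does not change if we reduce each $f_j$ modulo $L_0,\dots,L_{j-1}$.
Suppose first that this has been done. Then $I=(L_0)\oplus f_1I'$, where
$I'\subset A[x_0,\dots,x_{n_1}]$ is the ideal built from $L_1,f_2,L_2,\dots,f_e$
(the unit ideal if $e=1$). Also
$(L_0)=\bigoplus_{i>n_1}A[x_0,\dots,x_i]\,x_i$. The decomposition and the
Hilbert function follow by induction on $e$. For $A=R$ we obtain a basis of $I$
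that stays independent modulo $\ep$, which gives flatness. For $A=\kk$ the ideal
is free over $\kk[x_0,\dots,x_{n_e}]$, so it has depth at least $n_e+1$, and
$P/I$ has depth at least $n_e=\mu_s$.

Now let the $f_j$ be arbitrary, and let $Q$ be the module with generators
$\gamma_i$ and relations \eqref{Prol}. These relations rewrite a
non-multiplicative multiple of $\gamma_i$ as a multiple of some $\gamma_l$ with
$l>i$. By descending induction on $i$, the multiplicative multiples span $Q$
over $A$. In each degree, their number is the rank of the free $A$-module $I$.
Hence the surjection $Q\to I$ is an isomorphism, and the multiplicative
multiples form a basis.
\end{proof}

To state the equations, we put $v_j:=L_j$ for $j<e-1$ and
$v_{e-1}:=(L_{e-1},f_e)$. Then $I$ is generated by the entries of the rows
$F_jv_j$, for $0\leq j<e$.

\begin{corollary}\label{Equations}
Let $M$ be a module over the coordinate ring of an affine chart, and
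dehomogenize all forms. Rows $m_j$ with entries in $M$ define a homomorphism
$\varphi:\cI_Y\to M$ with $\varphi(F_jv_j)=m_j$ if and only if
\begin{equation}\label{E}
v_{h,a}\,m_{j,b}=(F_j/F_h)\,v_{j,b}\,m_{h,a}
\qquad\text{for all } h\leq j \text{ and all } a,b.
\end{equation}
\end{corollary}

\begin{remark}\label{Trunc}
Let $o$ be a closed point of $Y$, and let $j$ be the largest index with
$o\in Y_j$. The ideal $(L_j,f_{j+1}L_{j+1},\dots,f_{j+1}\cdots f_e)$ is then the
unit ideal at $o$. So, near $o$, the flag $Y$ coincides with the flag defined by
$L_0,\dots,L_{j-1}$ and $f_1,\dots,f_j$, and the same holds for flags over $R$.
We call the latter the \emph{truncation} of $Y$ at $o$. For the truncation, all
the entries of all the rows $v_h$ vanish on $Y_j$, and in particular at $o$.
\end{remark}

\section{The underlying flag.}\label{Under}

Let $\lambda=(\mu,1^r)$. Disjoint unions of a flag of type $\mu$ and $r$ reduced
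points form an irreducible subset of $H(\lambda)$, by Theorem \ref{SSthm}. This
subset is open, since a disjoint union deforms as a disjoint union. We denote its
closure by $\cL$. Thus $H(\lambda)$ is irreducible if and only if it equals
$\cL$ as a set.

\begin{lemma}\label{Limit}
Let $X\in\cL$. Then $Y:=X^\circ$ is a flag of type $\mu$. Moreover, there are a
flag $\mathcal Y$ over $R$ and a flat family $\mathcal X\supseteq\mathcal Y$,
with special fibres $Y$ and $X$, such that
$\mathcal M:=\cI_{\mathcal Y}/\cI_{\mathcal X}$ is $R$-free of rank $r$, has
special fibre $\cI_Y/\cI_X$, and has as generic fibre the structure sheaf of $r$
distinct $K$-points.
\end{lemma}

\begin{proof}
Choose an $R$-point of $\cL$ centred at $X$, whose generic point is a flag with
$r$ disjoint points. After a finite extension of $R$, the flag and the points are
defined over $K$, and the flag extends to $R$ by Theorem \ref{SSthm}. By
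flatness $\mathcal Y\subseteq\mathcal X$, and $\mathcal M$ is flat with the
stated fibres. The special fibre of $\mathcal Y$ differs from $X$ by a sheaf of
finite length and has no zero-dimensional associated points. So it is $X^\circ$.
\end{proof}

We now decide when $X^\circ$ is a flag for all $X\in H(\lambda)$.

\begin{lemma}\label{Deep}
If $\mu_s\geq3$ and $X\in H(\mu,1^r)$, then $X^\circ$ is a flag of type $\mu$.
\end{lemma}

\begin{proof}
A general hyperplane section $Z$ of $X^\circ$ has Hilbert polynomial
$p_{\mu-1}$, so it is a flag. By Lemma \ref{Decomp} its coordinate ring has
depth at least $2$, and $H^1(\cI_Z(t))=0$ for all $t$. Therefore
$H^1(\cI_{X^\circ}(t-1))\to H^1(\cI_{X^\circ}(t))$ is always surjective. These
groups vanish for $t\ll0$, since $X^\circ$ has no zero-dimensional associated
points. Hence they all vanish, and the first difference of $h_{X^\circ}$ is
$h_Z=h_{\mu-1}$. Thus $h_{X^\circ}=h_\mu$, and Theorem \ref{SSthm} applies.
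\end{proof}

\begin{theorem}\label{Gap}
Let $\mu_1<n$. Then TFAE:
\begin{itemize}
\item[i)] $X^\circ$ is a flag of type $\mu$ for every $X\in H(\mu,1^r)$;
\item[ii)] $\mu_s\geq3$, or $\mu=(2)$, or $r=0$, or $s\geq r+3$ and
$\mu_{s-1}=\mu_{s-r-2}$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition i) holds if $\mu_s\geq3$ by Lemma \ref{Deep}, and if $r=0$ by Theorem
\ref{SSthm}. It holds for $\mu=(2)$, because a curve of degree one without
zero-dimensional associated points is a line. So let $\mu_s=2$, $s\geq2$ and
$r\geq1$. Put $\nu:=\mu_{s-1}$, let $g$ be the least index with $\mu_g=\nu$, and
put $m:=s-g$. Condition ii) now reads $m\geq r+2$.

\medskip
\emph{i) $\Rightarrow$ ii)} Suppose that $r\geq\max(1,m-1)$. Take a flag $Y'$ of
type $(\mu_1,\dots,\mu_{s-1})$, with $e'$ distinct parts. Its last form $f_{e'}$
has degree $m$, and $F_{e'-1}$ has degree $g-1$. Take a line
$C\subset\Lambda_{e'-1}$ that meets $\Lambda_{e'}$ in exactly one point $o$. We
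choose the forms so that $F_{e'-1}$ is nonzero on $C$.

Restricting the generators to $C$, we see that $Y'\cap C$ has length $g$ if
$f_{e'}(o)=0$, and length $g-1$ otherwise. Since
$p_\mu=p_{Y'}+t+2-s$, the Hilbert polynomial of $Y'\cup C$ is $p_\mu+m-1$ in
the first case and $p_\mu+m$ in the second. So we can obtain $p_\mu+\rho$ with
$\rho=\max(1,m-1)$. Adding $r-\rho$ isolated points, we get $X\in H(\mu,1^r)$
with $X^\circ=Y'\cup C\notin H(\mu)$.

\medskip
\emph{ii) $\Rightarrow$ i)} Let $X\in H(\mu,1^r)$ and
$\delta(t):=h_X(t)-h_\mu(t)$. If $Z$ is a general hyperplane section, Remark
\ref{Least} gives
\[
h_X(t)-h_X(t-1)\geq h_Z(t)\geq h_{\mu-1}(t).
\]
So $\delta$ is nondecreasing and $0\leq\delta\leq r$.

Let $\omega:=(\mu_1,\dots,\mu_{g-1},\nu+1)$. Its parts lie between $3$ and $n$,
and summing binomial coefficients gives $h_\mu(t)=h_\omega(t)$ for $t\leq s-1$.
Put $t_0:=s-2$ and $\omega':=(\omega,1^{\delta(t_0)})$. This partition has at
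most $g+r\leq t_0$ parts, and
\[
h_X(t_0)=h_{\omega'}(t_0),\qquad h_X(t_0+1)\geq h_{\omega'}(t_0+1).
\]
By Theorem \ref{MG}, the forms of degree $\leq t_0$ in $I_X$ define a scheme
$W\supseteq X$ with Hilbert polynomial $p_{\omega'}$. By Lemma \ref{Deep},
$W^\circ$ is a flag of type $\omega$. Its coordinate ring has depth at least
$\nu+1$, and $X^\circ\subseteq W^\circ$.

Let $X^\circ$ have Hilbert polynomial $p_\mu+\rho$. The subsheaf
$E:=\cI_{X^\circ}/\cI_{W^\circ}$ of $\cO_{W^\circ}$ has Hilbert polynomial
\begin{equation}\label{PolE}
p_\omega-p_\mu-\rho=\binom{t+\nu+1-s}{\nu}-(t+2-s)-\rho .
\end{equation}
So $E$ has dimension $\nu$ and multiplicity one. It is pure, because the
associated points of $W^\circ$ have dimension at least $\nu$. Hence $E$ is a
torsion-free sheaf of rank one on a linear space $\Lambda\cong\PP^\nu$. We write
$E=\cI_{D/\Lambda}(j)$, with $\dim D\leq\nu-2$.

The bounds on depth and dimension give
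$\mathcal{E}xt^i(\cO_D,\cO_{W^\circ})=0$ for $i\leq1$
\cite[Theorem 17.1]{Ma}. Therefore the inclusion of $E$ extends to a map
$\cO_\Lambda(j)\to\cO_{W^\circ}$. This map is injective, as its kernel meets $E$
trivially. It follows that $\cO_D(j)$ embeds in $\cO_{X^\circ}$, so $D$ has no
zero-dimensional associated points.

If $\nu=2$, then $D$ is empty and \eqref{PolE} equals $\binom{t+2-s}{2}-\rho$.
This forces $j=-s$ and $\rho=0$. If $\nu\geq3$, then \eqref{PolE} gives $j=1-s$
and shows that $D$ has Hilbert polynomial $t+1+\rho$. So $D$ is a line, and
again $\rho=0$. In both cases $X^\circ\in H(\mu)$.
\end{proof}

\section{Embedded points that cannot be detached.}\label{Obstr}

In this section $n\geq4$ and $\mu_1<n$. We construct surjections
$\varphi:\cI_Y\to M$, with $M$ of finite length, whose kernels define schemes
outside $\cL$.

\begin{proposition}\label{Four}
If $\mu\neq(2)$ and $r\geq4$, then $H(\mu,1^r)$ is reducible.
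\end{proposition}

\begin{proof}
We choose a flag $Y$, a point $o$ lying on $Y_1$ and on no other $Y_j$, and
local parameters $z_1,\dots,z_c,y_1,y_2,\dots$ at $o$, with $c\geq2$, as
follows. If $\mu_1\geq3$, we take $Y_1$ smooth at $o$, so that
$\cI_Y=(z_1,\dots,z_c)$ locally. If $\mu_1=2$, then $Y$ is a plane curve of
degree $s\geq2$. We take it singular at $o$, so that
$\cI_Y=(z_1,\dots,z_c,f)$ with $f\in(y_1,y_2)^2$.

Let $M$ have basis $p_1,p_2,q_1,q_2$, with
\[
z_1p_1=q_1,\quad z_2p_2=q_2,\quad y_1p_1=q_2,\quad y_2p_2=q_1,
\]
all other products of a parameter and a basis vector being zero. Put
$\varphi(z_1)=p_1$ and $\varphi(z_2)=p_2$, and send the other generators to
zero. The equations \eqref{E} for the truncation at $o$ hold, and $\varphi$ is
onto. Adding $r-4$ isolated points, we obtain $X\in H(\mu,1^r)$.

The coordinate ring of an affine chart acts on $\cI_Y/\cI_X$ through an algebra
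of dimension $5+(r-4)=r+1$. If $X$ were in $\cL$, then $r+1$ polynomials would
act by linearly independent operators on the generic fibre of the module
$\mathcal M$ of Lemma \ref{Limit}. This is impossible, since that fibre is the
structure sheaf of $r$ points.
\end{proof}

\begin{proposition}\label{Three}
If $\mu_1-\mu_s\geq2$, then $H(\mu,1^3)$ is reducible.
\end{proposition}

\begin{proof}
Here $e\geq2$. Choose $Y$ and $o\in Y_e$ such that $f_1(o)=0$, the forms
$f_2,\dots,f_{e-1}$ do not vanish at $o$, and $L_0,\dots,L_{e-1},f_e$ are part
of a system of local parameters. Let $z$ be an entry of $L_0$. Let
$w_1,w_2,\dots$ be the entries of $v_1,\dots,v_{e-1}$; there are
$\mu_1-\mu_s+1\geq3$ of them. Near $o$ we have $\cI_Y=(L_0,f_1w_1,f_1w_2,\dots)$.

Let $M=T=\kk[u_1,u_2]/(u_1,u_2)^2$. We let $z$ act as $u_1$, $w_1$ as $u_2$, and
the other parameters as zero. Put
\[
\varphi(z)=1,\qquad\varphi(f_1w_2)=u_1,\qquad\varphi(f_1w_3)=u_2,
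\]
and send the other generators to zero. In each equation \eqref{E} both sides
vanish, so $\varphi$ defines a scheme $X\in H(\mu,1^3)$. Consider the matrix
over $T$
\[
N=\begin{pmatrix}z&w_1&w_2&w_3\\
f_1&\varphi(f_1w_1)&\varphi(f_1w_2)&\varphi(f_1w_3)\end{pmatrix}
=\begin{pmatrix}u_1&u_2&0&0\\ *&0&u_1&u_2\end{pmatrix}.
\]
Its four columns are linearly independent over $\kk$.

Suppose that $X\in\cL$, and take $\mathcal Y$ and $\mathcal M$ as in Lemma
\ref{Limit}. The following data are determined by $Y$: the span of $L_0$, which
is $(I_Y)_1$; the form $f_1$, up to a scalar and modulo $L_0$, which is the
greatest common divisor of $I_Y$ modulo $L_0$; and the ideal
$(L_0,L_1,f_2L_2,\dots,f_2\cdots f_e)=(I_Y:f_1)$. The corresponding data of
$\mathcal Y$ reduce to these. Hence $z$, $f_1$ and the $w_b$ have local liftings
such that $z$ and the $f_1w_b$ lie in $\cI_{\mathcal Y}$.

By Nakayama's lemma, the class of $z$ generates $\mathcal M$. So we may identify
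$\mathcal M$ with an $R$-algebra $\mathcal T$ in which this class is $1$, and
$\mathcal T\otimes K=K^3$. The same formula as above gives a lifting of $N$ to
$\mathcal T$. Its $2\times2$ minors vanish, because
$z\cdot(f_1w_b)=(f_1w_b)\cdot z$ and $w_a\cdot(f_1w_b)=w_b\cdot(f_1w_a)$.

Thus the lifted matrix has rank at most one on each factor of $K^3$, and its
columns span a $K$-vector space of dimension at most $3$. Then the columns of
$N$ are dependent over $\kk$, a contradiction.
\end{proof}

\section{Detaching embedded points.}\label{Detach}

We first solve the equations \eqref{E} in an abstract finite algebra. We then
transfer the deformations to $\PP^n$.

\begin{definition}
A \emph{datum} of type $\mu$ and length $r$ consists of a commutative algebra
$T$ and a $T$-module $M$, both of dimension $r$, elements $f_1,\dots,f_{e-1}$ of
$T$, rows $v_j$ over $T$, and rows $m_j$ over $M$. We require that \eqref{E}
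hold and that the entries of the $m_j$ generate $M$. The datum is
\emph{detached} if the entries of the $F_jv_j$ generate the unit ideal of $T$.

Once bases are fixed, the data form an algebraic variety. A datum is
\emph{detachable} if it lies in the closure of the set of detached ones.
\end{definition}

A product of detachable data is detachable. When $T$ is local, $\nn$ denotes its
maximal ideal.

\begin{lemma}\label{LenTwo}
A datum with $M=T=\kk$ or $M=T=\kk[u]/(u^2)$, and with all entries of the $v_j$
in $\nn$, is detachable.
\end{lemma}

\begin{proof}
Let $T=\kk[u]/(u^2)$; for $T=\kk$ put $u=0$ and $v_j'=0$ in what follows. Let
$i$ be the largest index such that $m_i$ has an invertible entry, say $m_{i,1}$.
Put $\sigma:=v_{i,1}/m_{i,1}=cu$, with $c\in\kk$. By \eqref{E},
\[
v_h=\sigma(F_i/F_h)m_h\quad(h\leq i),\qquad
(F_j/F_i)v_j=\sigma m_j=0\quad(j>i).
\]
For $j>i$ write $v_j=uv_j'$, with $v_j'$ a row over $\kk$.

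Set $f_j(\ep):=f_j+\ep^2$ and $\sigma(\ep):=(c+\ep)u+\ep^N$, with $N\gg0$. For
$j>i$ let $\gamma_j\in\kk[\ep]$ be the part of $(F_j/F_i)(\ep)$ that is free of
$u$. If $v_j'\neq0$, then $\ep^2$ divides $\gamma_j$. Define
\[
m_j(\ep):=\begin{cases}m_j&j\leq i,\\ m_j+\gamma_jv_j'/(c+\ep)&j>i,\end{cases}
\qquad
v_j(\ep):=\sigma(\ep)\,\frac{F_i(\ep)}{F_j(\ep)}\,m_j(\ep).
\]
Over $K$ these satisfy \eqref{E} and form a detached datum. Clearly $m_j(\ep)$
reduces to $m_j$, and $v_h(\ep)$ reduces to $v_h$ for $h\leq i$. For $j>i$ we
have $um_j=0$ and $\gamma_ju=(F_j/F_i)(\ep)\,u$. Hence
\[
v_j(\ep)=uv_j'+\ep^N\frac{F_i(\ep)}{F_j(\ep)}\,m_j(\ep),
\]
which reduces to $v_j$ when $N$ is large.
\end{proof}

In the next two lemmas we assume $\mu_1-\mu_s\leq1$. Then either $e=1$, or $e=2$
and $v_1$ has two entries. In the second case we write $f$ for $f_1$.

\begin{lemma}\label{Cyclic}
If $\mu_1-\mu_s\leq1$, every datum with $M=T$ local of dimension $1$ or $3$ is
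detachable.
\end{lemma}

\begin{proof}
If $e=1$, then $v_0=\sigma m_0$ for some $\sigma\in T$, and we replace $\sigma$
by $\sigma+\ep$. Let $e=2$. If $m_1$ has an invertible entry, then
$v_1=\sigma m_1$ and $v_0=\sigma fm_0$, and we add $\ep$ to both $\sigma$ and
$f$.

Otherwise $m_0$ has an invertible entry. Then \eqref{E} says that
$v_0=\sigma m_0$ for some $\sigma$, and that the $2\times2$ minors of
\[
N=\begin{pmatrix}\sigma&v_{1,1}&v_{1,2}\\ f&m_{1,1}&m_{1,2}\end{pmatrix}
\]
vanish. The datum is detached if $\sigma$ is invertible. If $N$ has an
invertible entry, it is the product of a column and a row, and perturbing these
makes $\sigma$ invertible. So we may assume that $N$ has entries in $\nn$. For
$T=\kk$ this means $N=0$, which is a limit of matrices of rank one.

Let $T=\kk[u]/(u^3)$. The coefficient of $u$ in $N$ has rank at most one. After
a constant row operation, the rows of $N$ are $\rho$ and $u^2\beta$, with
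$\beta\in\kk^3$. If $\beta\neq0$, replace $\rho$ by $\rho+\ep\beta$. The minors
still vanish, because $u^2\beta=(u^2/\ep)(\rho+\ep\beta)$. If $\beta=0$, replace
$\rho$ by $\rho+\ep(1,1,1)$. In both cases $N$ acquires an invertible entry.

Finally, let $T=\kk[u_1,u_2]/(u_1,u_2)^2$. Then $N=u_1N_1+u_2N_2$, where the
constant matrices $N_1,N_2$ are arbitrary, so it suffices to treat a general
pair. Consider the map
\[
(P_1,P_2,P_3)\longmapsto(P_1-P_3,\ P_2-P_3)
\]
on triples of $2\times3$ matrices of rank one. Source and target have dimension
$12$. Let $P_i$ have $\alpha_i$ as its $i$-th column and zeros elsewhere, with
the $\alpha_i\in\kk^2$ pairwise independent. In a tangent vector at $P_i$, the
two columns other than the $i$-th are multiples of $\alpha_i$. So the three
tangent spaces meet in zero, the differential is injective, and the map is
dominant.

We may therefore write $N_i=P_i-P_3$. Over the algebra
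\[
R[u_1,u_2]/(u_1u_2,\ u_1(u_1-\ep),\ u_2(u_2-\ep)),
\]
the matrix $\ep P_3+u_1N_1+u_2N_2$ takes the values $\ep P_i$ at the three
points of the generic fibre. Together with any lifting of $m_0$, it deforms our
datum to a product of three data of length one.
\end{proof}

The last case is the module $\Omega$, the dual of $\kk[u_1,u_2]/(u_1,u_2)^2$.

\begin{lemma}\label{Dual}
If $\mu_1-\mu_s\leq1$, every datum with $T=\kk[u_1,u_2]/(u_1,u_2)^2$,
$M=\Omega$ and all entries of the $v_j$ in $\nn$ is detachable.
\end{lemma}

\begin{proof}
In $R^3$, with the componentwise product, consider
\[
\mathcal T:=R\cdot(1,1,1)+\ep R^3,\qquad
\mathcal M:=\{m\in R^3:\ \textstyle\sum m\in\ep R\},
\]
where $\sum m$ is the sum of the components. Modulo $\ep$ these give $T$ and
$\Omega$, as follows. The ideal $\nn$ is $V:=\kk^3/\kk(1,1,1)$, and $\ep u$
reduces to the class of $u(0)$. The quotient $\Omega/\nn\Omega$ is
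$V^*=\{m\in\kk^3:\sum m=0\}$, and $m$ has image $\bar m=m(0)$ in it. An element
$\ep m$ reduces to $\sum m(0)$ times a fixed generator $\xi$ of the socle. The
action is $v\cdot m=\langle v,\bar m\rangle\,\xi$. By Lemma \ref{Cyclic}, it is
enough to lift the datum to $(\mathcal T,\mathcal M)$.

For $\sigma\in\kk^3$ let $B_\sigma:V^*\to V$ be multiplication by $\sigma$. Every
symmetric map $V^*\to V$ is $B_\sigma$ for a unique $\sigma$. We use the
following fact repeatedly: if vectors $\bar m_a$ span $V^*$ and
$\langle v_a,\bar m_b\rangle=\langle v_b,\bar m_a\rangle$ for all $a,b$, then
$v_a=B_\sigma\bar m_a$ for some $\sigma$. In all the cases below, $m_0$ is lifted
arbitrarily.

If $e=1$, then $v_0=B_\sigma\bar m_0$, and we lift it to $\ep\sigma m_0$. Let
$e=2$, and let $\bar f\in\kk$ be the residue of $f$. The equations \eqref{E}
consist of the symmetry condition for $(v_0,\bar m_0)$, the one for
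$(v_1,\bar m_1)$, and
\[
\langle v_{0,a},\bar m_{1,b}\rangle
=\bar f\,\langle v_{1,b},\bar m_{0,a}\rangle .
\]

\emph{Case 1: $\bar f\neq0$, or $\bar m_1$ spans $V^*$.} Then
$v_1=B_\tau\bar m_1$ and $v_0=\bar fB_\tau\bar m_0$ for some $\tau$. Lift $f$ and
$m_1$ arbitrarily, and put $v_1=\ep\tau m_1$ and $v_0=\ep f\tau m_0$.

\emph{Case 2: $\bar f=0$ and $\bar m_1=0$.} Then $v_0=B_\sigma\bar m_0$ and
$m_{1,b}=\kappa_b\xi$. There is no constraint on $\sigma$, so we may assume that
its components are nonzero and that $\sum1/\sigma\neq0$. Choose a representative
$\phi\in\kk^3$ of $f$ with $\sum\phi/\sigma\neq0$. Then choose representatives
$w_b\in\kk^3$ of $v_{1,b}$ with $\sum\phi w_b/\sigma=\kappa_b$. A lifting is
\[
v_0=\ep\sigma m_0,\qquad f=\ep\phi,\qquad v_{1,b}=\ep w_b,\qquad
m_{1,b}=\ep\phi w_b/\sigma .
\]

\emph{Case 3: $\bar f=0$ and $\bar m_1$ spans a line.} We let $GL_2$ act on
$(v_1,m_1)$, and $GL(V)$ on the identification above. So we may assume that
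$\bar m_{1,1}=(1,-1,0)$ and $\bar m_{1,2}=0$. The equations show that $v_{1,2}$
is represented by some $(0,0,\beta)$. They also show that
$v_0=B_\sigma\bar m_0$ with $B_\sigma\bar m_{1,1}=0$, that is, with
$\sigma=(0,0,\gamma)$. Represent $v_{1,1}$ by $(\alpha_1,\alpha_2,0)$, and $f$ by
a vector $\phi$ whose third component is $\gamma$. Put
$\tau:=(\ep\alpha_1,-\ep\alpha_2,1)$ and
\begin{gather*}
m_{1,1}=(1+\ep\kappa_1,-1,0),\qquad m_{1,2}=(\ep\kappa_2,0,\ep\beta),\\
f=\ep\phi,\qquad v_1=\tau m_1,\qquad v_0=f\tau m_0 .
\end{gather*}
These elements lie in $\mathcal T$ and $\mathcal M$ and satisfy \eqref{E}. For
suitable $\kappa_1,\kappa_2\in\kk$ they reduce to the given ones.
\end{proof}

\begin{theorem}\label{Detaching}
Let $r\leq2$, or let $r=3$ and $\mu_1-\mu_s\leq1$. If $X\in H(\mu,1^r)$ and
$Y=X^\circ$ is a flag of type $\mu$, then $X\in\cL$.
\end{theorem}

\begin{proof}
Let $\varphi:\cI_Y\to M:=\cI_Y/\cI_X$ be the projection. As $\cL$ is closed, we
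may replace $X$ by the general member of any deformation of $X$.

\emph{Step 1.} A module of length at most $3$ supported at one point is cyclic,
or has the residue field as a direct summand, or is isomorphic to $\Omega$.
Suppose that a stalk $M_o$ is not cyclic and has a summand $\kk_o$. Then
$o\in Y$; let $j$ be as in Remark \ref{Trunc}. For the truncation, all
coefficients in \eqref{E} vanish on $Y_j$. So the component $\cI_Y\to\kk_o$ of
$\varphi$ moves to a map $\cI_Y\to\kk_{o'}$, for $o'\in Y_j$ near $o$. This
deformation increases the number of points in the support of $M$.

We may thus assume that each stalk of $M$ is cyclic or isomorphic to $\Omega$.
Then $T:=\cO_{\PP^n}/\Ann M$ has dimension $r$.

\emph{Step 2.} We work in a general affine chart, with the entries of the $L_j$
among the coordinates. Polynomials of degree at most $2$ map onto $T$. So do
those of degree at most $1$, unless $r=3$ and $\Spec T$ lies on a line $C$. We
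claim that, in this exceptional case, we may assume that the linear forms among
the $f_j$ are also coordinates.

If $f_e$ is linear, it is independent of the $L_j$ by definition. So the only
difficulty arises when $e=2$ and $f_1$ is a linear form in the span $U$ of $L_0$,
$L_1$ and, if it is linear, $f_2$. Note that $\dim U\leq n-n_2+1\leq n-1$. If
some linear form $\ell\notin U$ vanishes on $C$, we choose it. Otherwise $U$
consists exactly of the $n-1$ independent linear forms vanishing on $C$, and
$f_2\in U$. Then $v_1$ acts as zero on $M$, and we choose any $\ell\notin U$.
In both cases $\ell v_1$ acts as zero. So replacing $f_1$ by $f_1+\ep\ell$
preserves \eqref{E}, and the claim follows.

\emph{Step 3.} At each point of $Y$ in the support of $M$, the truncation of $Y$
and the map $\varphi$ give a local datum with all entries of the $v_j$ in $\nn$.
It is detachable by Lemma \ref{LenTwo}, \ref{Cyclic} or \ref{Dual}. Choose a
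deformation of it over $R$ with detached generic fibre. At points outside $Y$,
take the constant deformation. Let $\mathcal T$ and $\mathcal M$ be the products
of the resulting algebras and modules.

In each factor of $\mathcal T$, the deformed datum prescribes liftings of some of
the coordinates and of some of the $f_j$. Lift the others arbitrarily. By
Nakayama's lemma, the lifted coordinates present $\mathcal T$ as a quotient of
the coordinate ring of the chart over $R$. By Step 2, each $f_j$ is either a
coordinate or lifts to a polynomial of degree at most $a_j$ with the prescribed
image in $\mathcal T$.

We obtain a flag $\mathcal Y$ over $R$. By Corollary \ref{Equations} and Remark
\ref{Trunc}, we also obtain a surjection $\cI_{\mathcal Y}\to\mathcal M$ lifting
$\varphi$. Its kernel defines a flat deformation of $X$. The generic fibre is the
disjoint union of a flag and a scheme of length at most $3$. That scheme is
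smoothable, so $X\in\cL$.
\end{proof}

\section{Points on a line.}\label{Line}

Let $\mu=(2)$, $n\geq3$ and $X\in H(2,1^r)$, so that $Y=X^\circ$ is a line. Take
an affine chart that meets $Y$ and contains the support of $M=\cI_Y/\cI_X$, and a
coordinate $y$ along $Y$. On this chart $\cO_X=\kk[y]\oplus M$. Here $M$ is a
commutative associative algebra of dimension $r$, not necessarily with a unit.
Multiplication by $y$ is an element $\theta$ of its \emph{centroid}
\[
C(M):=\{\theta\in\Hom_\kk(M,M):\ \theta(ab)=\theta(a)b\ \text{ for all }a,b\}.
\]
Conversely, a pair $(M,\theta)$, together with $n-1$ generators of the
$\kk[\theta]$-algebra $M$, defines a scheme $X$.

Let $\mathcal V_r$ be the variety of the pairs $(M,\theta)$ with underlying space
$\kk^r$. Let $\cE$ be the closure of the set of pairs in which $M$ is isomorphic
to a product of $r$ copies of the field $\kk$. Generators remain generators under
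deformation, so $X\in\cL$ whenever $(M,\theta)\in\cE$. The set $\cE$ is preserved
when we add to $\theta$ a scalar, or the multiplication by an element of $M$.

\begin{lemma}\label{Lower}
Let $r\leq6$. If $M$ is generated by two elements as a $\kk[\theta]$-algebra,
every component of $\mathcal V_r$ through $(M,\theta)$ has dimension at least
$r^2+r$.
\end{lemma}

\begin{proof}
Pairs with two chosen generators $m_1,m_2$ form an open subset of
$\mathcal V_r\times\kk^{2r}$. Apply Corollary \ref{Equations} to a line in
three-space. It identifies this subset with the variety of commuting matrices
$X_1,X_2,\theta$ and generating vectors $m_1,m_2$ such that $X_1m_2=X_2m_1$. The
variety of commuting triples of $r\times r$ matrices is irreducible of dimension
$r^2+2r$ for $r\leq10$ \cite{Si}. We add $2r$ variables and impose $r$ equations,
so each component has dimension at least $r^2+3r$.
\end{proof}

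\begin{lemma}\label{Square}
Let $M=M_1\oplus M_2$, where $(\dim M_1,\dim M_2)$ is $(a,2)$ with $a\geq2$, or
$(3,3)$. Suppose that the product and $\theta$ are given by linear maps
$\Sym^2M_1\to M_2$ and $M_1\to M_2$, and vanish on $M_2$. Then
$(M,\theta)\in\cE$.
\end{lemma}

\begin{proof}
For $1\leq i\leq r$ take $x_i\in M_1^*$ spanning $M_1^*$, $w_i\in M_2$ spanning
$M_2$, and $\sigma_i,u_i\in\kk$. Assume that $\sum w_i\otimes x_i=0$. We get an
exact sequence $0\to M_1\to\kk^r\to M_2\to0$.

The space $\kk^r$, with product $(p,q)\mapsto(\sigma_ip_iq_i)_i$ and operator
$\operatorname{diag}(u_i)$, belongs to $\cE$. Rescale a basis of $M_1$ by $\ep$,
a basis of a complement by $\ep^2$, and the operator by $\ep$. In the limit we
find that
\begin{equation}\label{Pairs}
\Big(\sum\sigma_i\,w_i\otimes x_i^2,\ \ \sum u_i\,w_i\otimes x_i\Big)\in\cE .
\end{equation}
It suffices to prove that a general pair has this form.

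Let $M_2=\kk^2$. A general pencil of quadrics is diagonalizable. So a general
pair is $(\sum q_i\otimes x_i^2,\ \sum\theta_i\otimes x_i)$, where
$x_1,\dots,x_a$ is a basis and $q_i,\theta_i\in\kk^2$ are general. Let
$w_{a+1},w_{a+2}$ be the standard basis, with $\sigma_{a+1}=\sigma_{a+2}=0$,
$u_{a+1}=0$ and $u_{a+2}=1$. For $i\leq a$ put $w_i=q_i/\sigma_i$. The relation
$\sum w_i\otimes x_i=0$ determines $x_{a+1}$ and $x_{a+2}$. Our pair then equals
\eqref{Pairs} provided that
\[
u_iq_{i,1}=\sigma_i\theta_{i,1},\qquad(u_i-1)q_{i,2}=\sigma_i\theta_{i,2}
\qquad(i\leq a).
\]
For general values, this system has a solution with all $\sigma_i\neq0$.

In the case $(3,3)$, let $\Phi$ send $(w_i,x_i,\sigma_i,u_i)_i$ to the pair
\eqref{Pairs} followed by $\sum w_i\otimes x_i$. It is enough to find a point
where the last sum vanishes and the differential of $\Phi$ is onto. For $i\leq3$
take the standard bases as $w_i$ and $x_i$, and $\sigma_i=1$. For $i=4,5,6$ take
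$\sigma_i=0$, distinct values $u_i$, and
\begin{gather*}
x_4=(0,1,1),\qquad x_5=(1,0,1),\qquad x_6=(1,1,0),\\
2w_4=(1,-1,-1),\qquad2w_5=(-1,1,-1),\qquad2w_6=(-1,-1,1).
\end{gather*}
Then $\sum w_i\otimes x_i=0$.

A linear form that kills the image of the differential is a triple $(S,G,G')$ of
forms in $(w,x)$, of bidegrees $(1,2)$, $(1,1)$ and $(1,1)$. For each $i$, the
forms $S$ and $G$ vanish at $(w_i,x_i)$, and $\sigma_iS+u_iG+G'$ has zero
differential there. For $i,j\geq4$, it follows that both $u_iG+G'$ and $u_jG+G'$
vanish at $(w_i,x_j)$. Hence $G=G'=0$. The conditions for $i\leq3$ now give
\[
S=\alpha_1W_1X_2X_3+\alpha_2W_2X_1X_3+\alpha_3W_3X_1X_2,
\]
where $W_l$ and $X_l$ are the coordinates of $w$ and $x$. Evaluating at
$(w_i,x_i)$ for $i=4,5,6$, we get $S=0$.
\end{proof}

\begin{theorem}\label{LineThm}
The scheme $H(2,1^r)$ is irreducible for $r\leq6$. It is reducible if $r\geq8$
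and $n\geq4$, and if $r=7$ and $n\geq5$.
\end{theorem}

\begin{proof}
If $X\in\cL$, then the algebra $\kk\oplus M$, obtained by adjoining a unit, is
smoothable by Lemma \ref{Limit}. So is each of its local factors. Let $B$ be a
non-smoothable algebra with Hilbert function $(1,4,3)$. For $r\geq8$ and
$n\geq4$, take the disjoint union of a line, $\Spec B$ and $r-8$ points. For
$r=7$ and $n\geq5$, take as $M$ the maximal ideal of $B$, with $\theta=0$. These
schemes are not in $\cL$.

We now prove that $\mathcal V_r=\cE$ for $r\leq6$, by induction on $r$. The case
$r=1$ is clear. Suppose that $(M,\theta)$ is a general point of a component
$\mathcal C$ not contained in $\cE$. By induction, it is not a limit of pairs
that are products of two smaller pairs.

The generalized eigenspaces of an element of $C(M)$ are ideals, and $\theta$ can
be moved freely in the vector space $C(M)$. Hence every element of $C(M)$ has
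only one eigenvalue, and we may assume that $\theta$ is nilpotent. Since
multiplications lie in $C(M)$, the algebra $M$ has a unit or is nilpotent.

If $M$ has a unit, then $C(M)=M$. If $M$ is nilpotent and $\dim\Ann M=1$, then
$B=\kk\oplus M$ is Gorenstein, and $C(M)\subseteq\Hom_B(M,B)$, which has
dimension $r$. In both cases $\dim C(M)\leq r$, and $M$ deforms to a product of
fields by Theorem \ref{Eight}. The centroid then has constant dimension $r$ along
the deformation. So $\theta$ lifts, and $(M,\theta)\in\cE$, a contradiction.

Thus $M$ is nilpotent and $\dim\Ann M\geq2$. Moreover $\Ann M\subseteq M^2$,
since otherwise $C(M)$ would contain a projection of rank one. In particular
$r\geq3$. Let $a:=\dim M/M^2$, and let $\bar\theta$ be the map induced on
$M/M^2$.

\medskip
\emph{Case 1: $a\leq2$.} The ideals of colength $r+1$ in a power series ring in
two variables form a variety of dimension $r$ \cite{Br}. So the nilpotent
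products on $\kk^r$ with two generators $m_1,m_2$ depend on at most
$r+r^2-2r$ parameters. An element of $C(M)$ is determined by the images
$\alpha_1,\alpha_2$ of the generators, and $m_2\alpha_1=m_1\alpha_2$. Hence
$\dim C(M)\leq2r-\dim M^2\leq r+2$. We get $\dim\mathcal C\leq r^2+2$, against
Lemma \ref{Lower}.

\medskip
\emph{Case 2: $a\geq3$ and $M^3=0$.} Write $M=M_1\oplus M_2$, with
$M_2=M^2=\Ann M$. The dimensions are $(3,2)$, $(4,2)$ or $(3,3)$. If
$\bar\theta=0$, then $\theta(M_2)=0$ and Lemma \ref{Square} gives a
contradiction.

Let $\bar\theta\neq0$. The diagonal blocks of $\theta$ make $M_1$ and $M_2$ into
$\kk[x]$-modules. The condition $\theta\in C(M)$ says that the product
$M_1\times M_1\to M_2$ is $\kk[x]$-bilinear; the block $M_1\to M_2$ of $\theta$
is arbitrary. Deform each cyclic summand $\kk[x]/(x^j)$ of $M_1$ and $M_2$ to
$\kk[x]/(\pi_j)$, where $\pi_1=x$ and $\pi_j=x^{j-1}(x-\ep)$ for $j\geq2$.

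Since $\pi_j$ divides $\pi_{j+1}$, the space of symmetric $\kk[x]$-bilinear maps
has constant dimension in this family. So the product lifts. As $M_1$ has a
summand with $j\geq2$, the deformed operator has two eigenvalues, a
contradiction.

\medskip
\emph{Case 3: $a\geq3$ and $M^3\neq0$.} If $\dim M^2/M^3=1$, the ideals
contained in $M^2$ form a chain, and $\dim\Ann M=1$. Therefore $r=6$, and the
quotients $M^i/M^{i+1}$ have dimensions $3,2,1$. Then $N:=\Ann M$ has dimension
$2$, and $U:=\{m\in M:mM^2=0\}$ is a hyperplane containing $M^2$. Choose
$z\notin U$. We have $UM\subseteq N$, $M^2=\kk z^2\oplus N$ and $z^3\neq0$.

Suppose that $\bar\theta\neq0$, so that Lemma \ref{Lower} gives
$\dim\mathcal C\geq42$. The chain $N\subset M^2\subset U\subset M$ depends on
$13$ parameters. Given the chain and a complement $M_1$ of $M^2$, the product is
determined by a map $\Sym^2M_1\to N$, by the class of $z^2$ in $M^2/N$, and by
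$z^3\in N$. These account for $12+1+2$ parameters. The image of $C(M)$ in the
endomorphisms of $M/M^2$ is an algebra of $3\times3$ matrices with only one
eigenvalue each, so it has dimension at most $4$. The kernel embeds in
$\Hom(M_1,M^2)$, of dimension $9$. Hence $\dim\mathcal C\leq13+15+4+9=41$, a
contradiction.

Finally, suppose that $\bar\theta=0$. Subtracting from $\theta$ a multiple of the
multiplication by $z$, we may assume that $\theta(z)\in N$. For $m\in M$ we have
$\theta(m)\in M^2$ and $z\theta(m)=m\theta(z)=0$. So $\theta(M)\subseteq N$ and
$\theta(M^2)=0$. Take a basis of $M$ formed by $z$, two elements of $U$,
$q:=z^2$, and a basis of $N$. Change only two products:
\[
z*q:=z^3+\ep q,\qquad q*q:=\ep z^3+\ep^2q .
\]
Every triple product involving one of the chosen elements of $U$ or $N$ is zero.
The span of $z,q,z^3$ becomes the algebra $x\kk[x]/(x^4-\ep x^3)$. Thus $*$ is
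associative, and $\theta$ remains in the centroid. For $\ep\neq0$ the algebra is
not nilpotent and has no unit, so the pair is a product. This is the final
contradiction.
\end{proof}

\section{The classification.}\label{Class}

We can now answer the Problem. Recall that parts equal to $n$ can be deleted from
$\lambda$ without affecting irreducibility.

\begin{theorem}\label{Main}
Let $n\geq4$ and $\lambda=(\mu_1,\dots,\mu_s,1^r)$, with
$n>\mu_1\geq\dots\geq\mu_s\geq2$.
\begin{enumerate}
\item If $s=0$, then $H(\lambda)$ is irreducible if and only if $r\leq7$.
\item If $\mu=(2)$ and $(n,r)\neq(4,7)$, then $H(\lambda)$ is irreducible if and
only if $r\leq6$.
\item If $s\geq1$ and $\mu\neq(2)$, then $H(\lambda)$ is irreducible if and only
if both the following conditions hold:
\begin{itemize}
\item[I)] $\mu_s\geq3$, or $r=0$, or $s\geq r+3$ and $\mu_{s-1}=\mu_{s-r-2}$;
\item[II)] $r\leq2$, or $r=3$ and $\mu_1-\mu_s\leq1$.
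\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) is the result of \cite{CEVV}, and (2) is Theorem \ref{LineThm}. In
(3), condition I) is necessary by Lemma \ref{Limit} and Theorem \ref{Gap}, and
II) is necessary by Propositions \ref{Four} and \ref{Three}. If both hold, every
point of $H(\lambda)$ lies in $\cL$ by Theorems \ref{Gap} and \ref{Detaching}.
\end{proof}

\begin{example}
Let $n\geq4$.
\begin{itemize}
\item For a plane curve of degree $s\geq2$ and $r\geq1$ points, $H(2^s,1^r)$ is
irreducible if and only if $r\leq\min(3,s-3)$.
\item For a linear space of dimension $d$, with $2\leq d\leq n-2$, the scheme
$H(d+1,1^r)$ is irreducible if and only if $r\leq3$.
\item For $n\geq6$, the schemes $H(4,3,1,1,1)$ and $H(5,3,1,1)$ are irreducible,
while $H(5,3,1,1,1)$ is not.
\end{itemize}
\end{example}

\begin{remark}
We do not decide whether $H(2,1^7)$ is irreducible for $n=4$. For $n=3$, Theorems
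\ref{Gap} and \ref{Detaching} and the first assertion of Theorem \ref{LineThm}
remain valid. The obstructions of section \ref{Obstr} need at least four
variables.
\end{remark}

\section{Historical notes.}\label{Hist}

Multiplicative variables were introduced by Janet \cite{Ja} for systems of
partial differential equations; the modern theory of Pommaret bases is presented
in \cite{Se}. Ceria, Mora and Roggero \cite{CMR} freed the construction from
term-orderings and from the assumption that the coefficients lie in a field.
Lemma \ref{Decomp} adapts their reduction process and their criterion to
generators whose tails are not reduced. We need this freedom in Theorem
\ref{Detaching}, where the $f_j$ are perturbed in all the variables.

Reeves and Stillman \cite{RS} proved that the lexicographic point is smooth.
Staal \cite{St} classified the Hilbert schemes with one Borel-fixed point, and
Ramkumar \cite{Ra} those with two, determining which of the latter are
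irreducible. Residual flags and the classification of smooth Hilbert schemes are
due to Skjelnes and Smith \cite{SS}. The polynomials in \cite{Ra} with
$\mu\neq\emptyset$ have $r\leq2$ and at most two distinct parts in $\mu$, and
Theorem \ref{Main} agrees with the results obtained there. The use of maximal
growth of a Hilbert function to recover geometric structure, as in Theorem
\ref{Gap}, goes back to Gotzmann and to Bigatti, Geramita and Migliore
\cite{BGM}.

The closest work on embedded points is that of Chen and Nollet \cite{CN}. They
detach embedded points of multiplicity at most three from a fixed local complete
intersection of codimension two, and they deduce the irreducibility of the
Hilbert schemes of plane curves of degree at least six with at most three extra
points in $\PP^3$. We follow them in deforming the surjection $\cI_Y\to M$ and in
moving a direct summand of $M$ first. They also show that, for a fixed $Y$ of
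higher codimension, even multiplicity two can be obstructed. In Theorem
\ref{Detaching} the flag is allowed to move, and in general it is not a local
complete intersection.

The module in Proposition \ref{Four} is the classical commutative algebra of
$4\times4$ matrices of dimension five; see \cite{Gu}. The non-smoothable algebras
with Hilbert function $(1,4,3)$ were found by Iarrobino and Emsalem \cite{IE}.
The description by matrices of the quotients of the ideal of a line in
three-space, used in Lemma \ref{Lower}, appears in \cite{DR}. The differential
computation in Lemma \ref{Square} is of Terracini type, and the last deformation
in Theorem \ref{LineThm} is modelled on the ray families of \cite{CJN}. In
three-space, the Hilbert scheme of $r$ points is irreducible for $r\leq11$
\cite{DJNT} and reducible for large $r$ \cite{Ia}. An extension of Theorem
\ref{Main} to $n=3$ would have to locate the transition.

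\begin{thebibliography}{99}

\bibitem{BGM} A.~Bigatti, A.~V.~Geramita, J.~Migliore, \emph{Geometric
consequences of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math.
Soc. 346 (1994).

\bibitem{Br} J.~Brian\c{c}on, \emph{Description de
$\mathrm{Hilb}^n\mathbb{C}\{x,y\}$}, Invent. Math. 41 (1977).

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem{CEVV} D.~Cartwright, D.~Erman, M.~Velasco, B.~Viray, \emph{Hilbert
schemes of 8 points}, Algebra Number Theory 3 (2009).

\bibitem{CJN} G.~Casnati, J.~Jelisiejew, R.~Notari, \emph{Irreducibility of the
Gorenstein loci of Hilbert schemes via ray families}, Algebra Number Theory 9
(2015).

\bibitem{CMR} M.~Ceria, T.~Mora, M.~Roggero, \emph{Term-ordering free involutive
bases}, J. Symbolic Comput. 68 (2015).

\bibitem{CN} D.~Chen, S.~Nollet, \emph{Detaching embedded points}, Algebra Number
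Theory 6 (2012); arXiv:0911.2221.

\bibitem{DR} B.~Davison, A.~T.~Ricolfi, \emph{The local motivic DT/PT
correspondence}, J. London Math. Soc. 104 (2021).

\bibitem{DJNT} T.~Douvropoulos, J.~Jelisiejew, B.~I.~U.~N{\o}dland, Z.~Teitler,
\emph{The Hilbert scheme of 11 points in $\mathbb{A}^3$ is irreducible},
arXiv:1701.03089.

\bibitem{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer.
J. Math. 90 (1968).

\bibitem{Gu} R.~Guralnick, \emph{A note on commuting pairs of matrices}, Linear
and Multilinear Algebra 31 (1992).

\bibitem{Ia} A.~Iarrobino, \emph{Reducibility of the families of 0-dimensional
schemes on a variety}, Invent. Math. 15 (1972).

\bibitem{IE} A.~Iarrobino, J.~Emsalem, \emph{Some zero-dimensional generic
singularities; finite algebras having small tangent space}, Compositio Math. 36
(1978).

\bibitem{Ja} M.~Janet, \emph{Sur les syst\`emes d'\'equations aux d\'eriv\'ees
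partielles}, J. Math. Pures Appl. (8) 3 (1920).

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University
Press, 1986.

\bibitem{Ra} R.~Ramkumar, \emph{Hilbert schemes with two Borel-fixed points},
J. Algebra 617 (2023); arXiv:1907.13335.

\bibitem{RS} A.~Reeves, M.~Stillman, \emph{Smoothness of the lexicographic
point}, J. Algebraic Geom. 6 (1997).

\bibitem{Se} W.~M.~Seiler, \emph{Involution}, Springer, 2010.

\bibitem{Si} K.~\v{S}ivic, \emph{On varieties of commuting triples III}, Linear
Algebra Appl. 437 (2012).

\bibitem{SS} R.~Skjelnes, G.~G.~Smith, \emph{Smooth Hilbert schemes: their
classification and geometry}, J. Reine Angew. Math. 794 (2023);
arXiv:2008.08938.

\bibitem{St} A.~P.~Staal, \emph{The ubiquity of smooth Hilbert schemes}, Math. Z.
296 (2020).

\end{thebibliography}

\end{document}
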